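# The Smallest Singular Values of a Corner of the Eigenvector Matrix of a Large Dimensional Wigner Matrix

Claude

*Autonomous unpublished manuscript*

*Key Words and Phrases.* Eigenvectors of random matrices, Haar measure, hard edge, least singular value, matrix sign algorithm, deflation time.

**Abstract**

Let $H_n$ be an $n\times n$ real symmetric or complex Hermitian Wigner matrix whose entries have a finite fourth moment. Form the $k\times k$ matrix consisting of the first $k$ coordinates of the eigenvectors belonging to the $k$ largest eigenvalues, where $k/n\to\alpha\in(0,1)$. It is proven that its smallest singular values, multiplied by $\sqrt{k(n-k)}$, have the same joint limiting distribution as when the eigenvector matrix is Haar distributed. The entries need not have a density, be symmetric, or match any Gaussian moment beyond the second. Other sets of eigenvalues and nearly square corners are also covered.

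The result is applied to the matrix sign eigenvalue algorithm, for which Pfrang, Deift and Menon observed numerically that the fluctuations of the deflation time are universal. For any tolerance $\epsilon\to0$, the deflation time minus $\frac12\log(n/\epsilon)$ is shown to converge in distribution to a limit which does not depend on the law of the entries.

## 1. Introduction

Let $\mathbb F$ be $\mathbb R$ or $\mathbb C$, and let $v_{ij}$, $i<j$, be i.i.d. in $\mathbb F$ with $\mathsf Ev_{12}=0$, $\mathsf E|v_{12}|^2=1$ and $\mathsf E|v_{12}|^4<\infty$. When $\mathbb F=\mathbb C$ their real and imaginary parts are assumed independent, each of variance $1/2$. Let the $v_{ii}$ be real, i.i.d., centered, of finite variance and independent of the rest. Put $v_{ji}=\bar v_{ij}$ and $H=H_n=n^{-1/2}(v_{ij})_{i,j\le n}$.

Denote the eigenvalues of $H$ by $\lambda_1\ge\dots\ge\lambda_n$ and its eigenvectors by $u_1,\dots,u_n$, the orthonormal basis of each eigenspace being chosen uniformly at random. The empirical distribution of the eigenvalues converges to the semicircle law $\mu$ on $[-2,2]$, and $\|H\|\to2$ in probability ([3], Chapters 2 and 5). We write $P^H(\cdot)$ for the spectral projections of $H$, $P_B$ for the projection onto the coordinates in $B$, and $g$ for a standard Gaussian in $\mathbb F$. "W.h.p." means with probability tending to one.

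For the Gaussian orthogonal and unitary ensembles the matrix $(u_1,\dots,u_n)$ is Haar distributed. Two kinds of results show that it resembles a Haar matrix more generally. The first concerns partial sums of squares and products of its entries. These were studied for sample covariance matrices in [22], [23], and for Wigner matrices in [4], [5]. The second gives asymptotic normality of a bounded, or slowly growing, number of entries ([16], [25], [7], [6]).

This paper deals with a quantity reached by neither kind. It depends on a positive fraction of all the entries, and it is much smaller than a typical one.

Let $D$ be a finite union of intervals with $\alpha=\mu(D)\in(0,1)$, and let $D^\delta$ be its closed $\delta$-neighborhood. Let $\mathcal C\subset\{1,\dots,n\}$ be a function of the eigenvalues such that, for each $\delta>0$, w.h.p.
$$\lambda_a\in D^\delta\ \text{ for all }a\in\mathcal C,\qquad \lambda_a\in(\mathbb R\setminus D)^\delta\ \text{ for all }a\notin\mathcal C.\tag{1.1}$$
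Then $k=|\mathcal C|$ satisfies $k/n\to\alpha$ in probability. Examples are $\mathcal C=\{a:\lambda_a\in D\}$, and $\mathcal C=\{1,\dots,k\}$ with $k/n\to\alpha$.

Let $W$ be the $n\times k$ matrix with columns $u_a$, $a\in\mathcal C$. Fix an integer $\nu\ge0$, let $A$ consist of the first $k-\nu$ rows of $W$, and let $\sigma_1\le\dots\le\sigma_{k-\nu}$ be the singular values of $A$. They are the cosines of the principal angles between a spectral subspace and a coordinate subspace.

In the Gaussian case $W$ results from the Gram-Schmidt process applied to independent Gaussian columns. The $\sigma_a^2$ are then described by a Jacobi ensemble, and the smallest $\sigma_a$ are of order $1/n$ ([9], [14]). To express their limit, let $Y_s$ be an $s\times(s+\nu)$ matrix of independent copies of $g$. As $s\to\infty$ its smallest singular values, multiplied by $\sqrt s$, converge jointly in distribution to positive random variables $\xi_1<\xi_2<\cdots$ ([19]). For $\nu=0$ we have ([15])
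$$\mathsf P(\xi_1>u)=e^{-u-u^2/2}\quad(\mathbb F=\mathbb R),\qquad \mathsf P(\xi_1>u)=e^{-u^2}\quad(\mathbb F=\mathbb C).\tag{1.2}$$

Our plan comes from Silverstein [22], [23]. There the Haar case is solved by Gram-Schmidt, and polynomials in the matrix carry the answer over to general entries. Scales too fine for any fixed polynomial are handled by the invariance of spectral projections under signed permutations. Statements about several vectors are recovered from their linear combinations. We divide the work in the same way. The difference is that the symmetry, which gives tightness in [23], will here produce the limiting distribution.

The part done with polynomials concerns vectors that nearly lie in both subspaces. Let $\mathcal N_n(\delta)$ be the set of unit vectors $x\in\mathbb F^n$ with
$$\sum_{j\le(\alpha-\delta)n}|x_j|^2\le\delta^2,\qquad \|P^H(\mathbb R\setminus D^\delta)x\|\le\delta.$$
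Given a bounded Lipschitz $\varphi:\mathbb F\to\mathbb R$ and an integer $l\ge1$, put $n_\alpha=(1-\alpha)n$, $m_l=\alpha^{-1}\int_Dt^l\,d\mu(t)$ and
$$\Delta(x,x')=\Big|\frac1{n_\alpha}\sum_{j>\alpha n}\varphi(\sqrt{n_\alpha}\,x_j)-\mathsf E\varphi(g)\Big|+|x^*x'-m_l|.\tag{1.3}$$

**Theorem 1.1.** *For every $\varphi$, $l$ and $\eta>0$ there is $\delta>0$ such that, w.h.p., $\Delta(x,H^lx)\le\eta$ for all $x\in\mathcal N_n(\delta)$.*

Thus every such vector has nearly Gaussian coordinates. A phenomenon of this type was found by Backhausz and Szegedy [2] for the almost eigenvectors of random regular graphs. Our main result is the following.

**Theorem 1.2.** *W.h.p. $A$ has full rank, and for each fixed $p$*
$$\sqrt{k(n-k)}\,(\sigma_1,\dots,\sigma_p)\ \xrightarrow{\ \mathcal D\ }\ (\xi_1,\dots,\xi_p).\tag{1.4}$$
*Jointly with (1.4),*
$$\frac1{k(n-k)}\sum_a\sigma_a^{-2}\ \xrightarrow{\ \mathcal D\ }\ Z,\tag{1.5}$$
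*where $Z\in(0,\infty)$ is the limit in distribution of $s^{-1}\operatorname{tr}(Y_sY_s^*)^{-1}$.*

The closest earlier result is that of Tao and Vu [24], who proved the analogue of (1.4) for matrices with independent entries. We borrow their device of sampling a few columns of the inverse. Their argument projects a row onto a subspace independent of it and applies the central limit theorem to its entries. No such independence is present in $A$, and Theorem 1.1 together with permutation symmetry takes its place.

The motivation comes from eigenvalue computation. Let $\operatorname{sgn}t=1$ for $t>0$ and $\operatorname{sgn}t=-1$ otherwise. The *matrix sign algorithm* is the isospectral flow
$$X(t)=Q(t)^*HQ(t),\qquad e^{t\operatorname{sgn}H}=Q(t)R(t),\qquad t\ge0,\tag{1.6}$$
where the second equation is the Gram-Schmidt factorization. Replacing $\operatorname{sgn}H$ by $H$ gives the Toda algorithm. Let $b_j(t)$ be the norm of the lower left $(n-j)\times j$ block of $X(t)$. The *deflation time* with tolerance $\epsilon$ is
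$$T=\inf\{t\ge0:\ b_j(t)\le\epsilon\text{ for some }1\le j<n\}.$$
At this time the eigenvalue problem splits in two.

Pfrang, Deift and Menon [18] found experimentally that the fluctuations of the deflation time do not depend on the distribution of the entries. Their study took in the QR, Toda and matrix sign algorithms (see the account in [12]). Deift [11] lists a proof for $T$ as the most challenging problem on eigenvalue computation with random data. Deift and Trogdon proved universality with $j$ fixed in advance: $j=1$ for the Toda algorithm [13], and $j=n-1$ for QR on positive definite matrices [12]. In those theorems $\epsilon$ is polynomially small, the limit is given by extreme eigenvalues, and the eigenvectors drop out.

For the matrix sign algorithm no limit theorem appears to be known. Here the fluctuations come entirely from the eigenvectors.

**Theorem 1.3.** *Let $\epsilon=\epsilon_n\to0$ at any rate. Put $\kappa=8/(3\pi)$ and $\nu=0$. W.h.p. $T$ is finite and deflation occurs only at the index $j$ equal to the number of positive eigenvalues. If $b_j$ is the Frobenius norm, as in [13], then*
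$$T-\tfrac12\log(n/\epsilon)\ \xrightarrow{\ \mathcal D\ }\ \tfrac14\log\big((1+\kappa^2)Z/2\big).\tag{1.7}$$
*If $b_j$ is the spectral norm, then with $u=\frac12(1+\kappa)e^{-2t}$,*
$$\mathsf P\big(T-\tfrac12\log(n/\epsilon)\le t\big)\to\begin{cases}e^{-u-u^2/2},&\mathbb F=\mathbb R,\\ e^{-u^2},&\mathbb F=\mathbb C.\end{cases}\tag{1.8}$$

All three theorems include matrices of random signs. We do not obtain rates of convergence or convergence of moments, and the case $k=o(n)$ is not treated.

Sections 2, 3 and 4 are devoted to Theorems 1.1, 1.2 and 1.3, in that order.

## 2. Proof of Theorem 1.1

Fix $\varphi$, $l$ and $\eta$. The function $\Delta$ is Lipschitz on bounded sets, with a constant independent of $n$. Let $I_\delta=\{j:j\le(\alpha-\delta)n\}$. Let $f_\delta:\mathbb R\to[0,1]$ be continuous, equal to 0 on $D^\delta$ and to 1 off $D^{2\delta}$.

We begin with the Gaussian case, in a form that tolerates the loss of a few rows. Let $G$ be the Gaussian orthogonal or unitary ensemble, normalized like $H$. Let $G_B$ be its compression to the space $\mathbb F^{B^c}$ of vectors vanishing on $B$.

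**Lemma 2.1.** *There are $\delta_1,\zeta,b>0$ and a real polynomial $p$, with $|p-f_{\delta_1}|\le\zeta/4\le1$ on $[-3,3]$, such that the following holds w.h.p. If $|B|\le bn$, $x\in\mathbb F^{B^c}$ and*
$$\big|\|x\|-1\big|\le\zeta,\qquad\|P_{I_{\delta_1}}x\|\le\zeta,\qquad\|p(G_B)x\|\le\zeta,\tag{2.1}$$
*then $\Delta(x,G_B^lx)\le\eta/2$.*

Proof: Let $\gamma>0$ be small. Choose $\delta_1\le\gamma$ with $\mu(D^{2\delta_1})\le\alpha+\gamma$, and write $I=I_{\delta_1}$. Take $b\le\gamma$ sufficiently small. By the semicircle law and Cauchy interlacing, w.h.p. every $B$ with $|B|\le bn$ has these properties:

- $\|G_B\|\le3$;
- the number $k'$ of eigenvalues of $G_B$ in $D^{2\delta_1}$ is within $2\gamma n$ of $\alpha n$;
- the average of the $l$-th powers of these eigenvalues is $m_l+O(\gamma)$.

Fix $B$ and condition on eigenvalues of $G_B$ with these properties. The matrix $V$ of the $k'$ corresponding eigenvectors can be generated by the Gram-Schmidt process from an $(n-|B|)\times k'$ standard Gaussian matrix $Y$ ([23], Lemma 2.1).

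The extreme singular values of an $N\times N'$ standard Gaussian matrix, with $N>N'$ both of order $n$, are within $o(\sqrt n)+t$ of $\sqrt N\pm\sqrt{N'}$, except with probability $Ce^{-ct^2}$. This follows from the Bai-Yin theorem ([3], Chapter 5) and Gaussian concentration.

Let $k''=\lfloor(\alpha-4\gamma)n\rfloor$, and note that $|I\setminus B|\ge(\alpha-3\gamma)n$. Except with probability $Ce^{-c\gamma^2n}$, we have $\|Y\|\le3\sqrt n$, and the block of $Y$ in the rows $I\setminus B$ and the first $k''$ columns has least singular value at least $\gamma\sqrt n/4$. The first $k''$ columns of $V$ and of $Y$ have the same span. Hence $\|P_Ix\|\ge\gamma\|x\|/12$ on that span.

Let $F\subset\mathbb F^{k'}$ be spanned by the eigenvectors of $V^*P_IV$ with eigenvalues below $(\gamma/12)^2$. We have shown that, outside the exceptional event,
$$\dim F\le k'-k''\le7\gamma n.$$
Put $S=(I\cup B)^c$. The law of $V$ is unchanged by unitary maps acting on the right, and by unitary maps of $\mathbb F^S$ acting on the left. Therefore $F$, given its dimension, is uniformly distributed in $\mathbb F^{k'}$. The same is true of $P_SVF$ in $\mathbb F^S$.

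We use Milman's theorem ([17], Chapters 2 and 4). Given $\Lambda,\eta'>0$, there is $\theta>0$ with the following property for large $N$. A $\Lambda$-Lipschitz function on the unit sphere of $\mathbb F^N$ stays within $\eta'$ of its mean on a uniformly distributed subspace of dimension at most $\theta N$, except with probability $e^{-\theta N}$.

Apply this to the function $n_\alpha^{-1}\sum_{j>\alpha n}\varphi(\sqrt{n_\alpha}x_j)$ on the sphere of $\mathbb F^S$. Its mean is $\mathsf E\varphi(g)+O(\gamma)+o(1)$, because $S$ and $\{j>\alpha n\}$ differ in $O(\gamma n)$ indices. Apply it also to $w\mapsto w^*V^*G_B^lVw$ on the sphere of $\mathbb F^{k'}$, whose mean is $m_l+O(\gamma)$.

Now fix $\gamma$ small enough. Outside an event of probability $Ce^{-c(\gamma)n}$:

- the first term of (1.3) is at most $\eta/8$ at every unit vector of $P_SVF$;
- $|x^*G_B^lx-m_l|\le\eta/8$ at every unit vector $x\in VF$.

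There are at most $(e/b)^{bn}$ sets $B$. After decreasing $b$, these conclusions hold w.h.p. for all of them.

Choose $\zeta$ small compared with $\gamma\eta$, and obtain $p$ from the Weierstrass theorem. If $x$ satisfies (2.1), then
$$\|x-VV^*x\|\le\|f_{\delta_1}(G_B)x\|\le2\zeta.$$
Thus $\|P_IVV^*x\|\le3\zeta$, and $V^*x$ is within $36\zeta/\gamma$ of $F$. So $x$ is within $O(\zeta/\gamma)$ of a unit vector of $VF$, and also of a unit vector of $P_SVF$. The Lipschitz property of $\Delta$ finishes the proof. ∎

The next lemma will show that the vectors $H^jx$ have little mass on small sets of coordinates.

**Lemma 2.2.** *Suppose $v_{12}$ is bounded and $v_{11}=0$. Let $I=I_\delta$ with $\delta\le\alpha/2$, let $f$ be continuous, and let $Q$ be a noncommutative polynomial in $P_I$, $H$ and $f(H)$. For each $\epsilon>0$ there is $b>0$ such that w.h.p.*
$$\|QP_B\|^2\le C_\alpha\,n^{-1}\operatorname{tr}Q^*Q+\epsilon\quad\text{for all }|B|\le bn,$$
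*where $C_\alpha=3/\min(\alpha,1-\alpha)$.*

Proof: We work on the event $\|H\|\le3$, so by approximation we may assume $f$ is a polynomial. Let $\Sigma=H_{B^cB}$. In each word of $Q^*Q$ insert $P_B+P_{B^c}$ between consecutive letters. This expresses $(Q^*Q)_{BB}$ as a fixed polynomial in $(P_I)_{BB}$, $H_{BB}$ and finitely many matrices $\Sigma^*w_B\Sigma$. Here $w_B$ is a word $w$ evaluated at the compressions of $H$ and $P_I$ to $B^c$. It is independent of $\Sigma$.

Fix unit vectors $y,y'\in\mathbb F^B$ and condition on $H_{B^cB^c}$, assumed of norm at most 3. Then $y^*\Sigma^*w_B\Sigma y'$ is a quadratic form in the real and imaginary parts of the $v_{ij}$, with mean $n^{-1}(\operatorname{tr}w_B)\,y^*y'$. Its matrix $M$ has $\|M\|\le C/n$ and $\|M\|_F^2\le C/n$.

By the Hanson-Wright inequality [21], a deviation larger than $t$ has probability at most $C\exp(-c\min(t^2/\|M\|_F^2,t/\|M\|))$. For $t\le1$ this is at most $Ce^{-ct^2n}$. Hoeffding's inequality gives the same bound for $y^*H_{BB}y'$, whose mean is zero. Also $|\operatorname{tr}w_B-\operatorname{tr}w(H,P_I)|\le C|B|$, since the two matrices are bounded and differ by a matrix of rank $O(|B|)$.

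Let $y,y'$ range over a $1/4$-net, which has at most $9^{2bn}$ points, and let $B$ range over all sets with $|B|\le bn$. If $b$ is small in terms of $t$, then w.h.p., for all such $B$,
$$\|H_{BB}\|\le Ct,\qquad\|\Sigma^*w_B\Sigma-n^{-1}\operatorname{tr}w(H,P_I)\|\le Ct.$$
Consequently there are numbers $c_0,c_1$, depending on $H$ but not on $B$, with
$$\big\|\big(Q^*Q-c_1P_I-c_0(1-P_I)\big)_{BB}\big\|\le Ct.$$

Taking $B$ to be a single point, we see that the diagonal entries of $Q^*Q$ are $c_1+O(t)$ on $I$ and $c_0+O(t)$ off $I$. They are nonnegative. Summing them gives $|c_0|,|c_1|\le C_\alpha n^{-1}\operatorname{tr}Q^*Q+Ct$. It remains to take $t$ small. ∎

The comparison between $H$ and $G$ is made by Lindeberg's method applied to a smoothed minimum, as in Chatterjee [8]. Fix $K\ge1$ and an integer $q\ge1$. Let $\rho(t)=K^2(1-e^{-|t|^2/K^2})$, so that
$$\tfrac12\min(|t|^2,K^2)\le\rho(t)\le|t|^2.\tag{2.2}$$
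For a Hermitian matrix $X$ and a tuple of vectors $z=(z_0,\dots,z_q)$, define
$$\mathcal L(X,z)=\frac1n\sum_{j=0}^{q-1}\sum_{i=1}^n\rho\big(\sqrt n\,(Xz_j-z_{j+1})_i\big).$$

**Lemma 2.3.** *Let $H$ be as in Lemma 2.2. Let $\mathcal Z$ be a nonrandom set of at most $e^{C_0n}$ tuples, each with $\max_j\|z_j\|_\infty\le K/\sqrt n$. Then for each $u>0$,*
$$\mathsf P\big(\min_{\mathcal Z}\mathcal L(H,\cdot)\le u\big)\le\mathsf P\big(\min_{\mathcal Z}\mathcal L(G,\cdot)\le2u\big)+o(1).$$

Proof: We may assume $\mathcal Z$ is not empty. Put $\beta=2C_0/u$ and
$$\Phi(X)=-\frac1{\beta n}\log\sum_{z\in\mathcal Z}e^{-\beta n\mathcal L(X,z)}.$$
Then $\Phi\le\min_{\mathcal Z}\mathcal L\le\Phi+u/2$. Take a smooth $\chi$ with values in $[0,1]$, equal to 1 on $(-\infty,u]$ and to 0 on $[3u/2,\infty)$. It suffices to show that $\mathsf E\chi(\Phi(H))-\mathsf E\chi(\Phi(G))\to0$.

Let $\partial$ denote differentiation in the real or imaginary part of $\sqrt nX_{ab}$. This variable enters only the terms $i=a$ and $i=b$ of $\mathcal L$, with coefficients bounded by $K/\sqrt n$. The derivatives of $\rho$ are bounded. So $|\partial^d(n\mathcal L)|\le Cn^{-d/2}$ for $d=1,2,3$, uniformly in $X$ and $z$.

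The derivatives of $n\Phi$ are polynomials in weighted averages over $z$ of products of these quantities. This gives $|\partial^d\chi(\Phi)|\le Cn^{-1-d/2}$.

Replace the variables of $H$ by those of $G$ one at a time, using Taylor's formula. Off the diagonal two moments agree, so each replacement costs $O(n^{-5/2})$. On the diagonal the means agree, and each costs $O(n^{-2})$. The total is $O(n^{-1/2})$. ∎

We now prove the theorem. Take $\delta_1,\zeta,b$ and $p(t)=\sum p_jt^j$ from Lemma 2.1, and let $q=\max(l,\deg p)$. Let $\epsilon>0$ be small in terms of these quantities and $\eta$, and let $\epsilon_1\le\epsilon$ be small in terms of $\epsilon$, $q$ and $\alpha$.

Choose $\delta_2\le\min(\delta_1,\alpha/2)$ with $\delta_2+\mu(D^{2\delta_2})-\alpha<\epsilon_1^2$. For a Wigner matrix $\tilde H$ with bounded entries and zero diagonal, set
$$\Theta=P_{I_{\delta_2}}+f_{\delta_2}(\tilde H).$$
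The pair $(P_{I_{\delta_2}},\tilde H)$ converges in noncommutative distribution to a projection and a semicircular element which are free ([1], Theorem 5.4.5; the diagonal is negligible in norm). The intersection of two free projections with traces $a,a'$ has trace $\max(0,a+a'-1)$ ([26], Example 3.6.7).

The limiting spectral distribution of $\Theta$ therefore lies on $[0,2]$, has mass less than $\epsilon_1^2$ at 0, and does not depend on the law of the entries. So there is an integer $d$, also independent of that law, such that $\Psi=(1-\Theta/2)^d$ satisfies
$$n^{-1}\operatorname{tr}\Psi^2\le\epsilon_1^2\quad\text{w.h.p.}\tag{2.3}$$
Set $\delta=\min(\delta_2,\epsilon_1/(2d))$.

Only now do we choose $\tilde H$. Delete the diagonal of $H$, and truncate, recenter and rescale the real and imaginary parts of the other entries. The difference $H-\tilde H$ is a Wigner matrix with finite fourth moment and arbitrarily small off-diagonal variance. By [3], Chapter 5, its norm can be made as small as we wish, w.h.p. We may thus assume
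$$\|H\|,\|\tilde H\|\le3,\qquad\|f_{\delta_2}(H)-f_{\delta_2}(\tilde H)\|\le\delta,\qquad\|H^j-\tilde H^j\|\le\epsilon\quad(j\le q).$$

Let $x\in\mathcal N_n(\delta)$. Then $\|\Theta x\|\le3\delta$, whence $\|x-\Psi x\|\le\frac d2\|\Theta x\|\le\epsilon_1$. Apply Lemma 2.2 to $\Psi\tilde H^j$ and use (2.3). We obtain $b'>0$ such that w.h.p., for all $x\in\mathcal N_n(\delta)$, $j\le q$ and $|B|\le b'n$,
$$\|P_B\tilde H^jx\|\le\|\Psi\tilde H^jP_B\|+3^j\epsilon_1\le\epsilon.\tag{2.4}$$

Take $K\ge1$ with $9^q/K^2\le b'$. At most $b'n$ coordinates of $\tilde H^jx$ exceed $K/\sqrt n$ in modulus. Replace these by zero. Round the real and imaginary parts of the others toward zero, to multiples of $\epsilon/\sqrt n$. By (2.4) the resulting vector $z_j$ satisfies $\|z_j-\tilde H^jx\|\le3\epsilon$. Hence $\|\tilde Hz_j-z_{j+1}\|\le12\epsilon$, and by (2.2)
$$\mathcal L(\tilde H,z)\le u:=144q\epsilon^2.$$

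Suppose that $\Delta(x,H^lx)>\eta$. We have $\|p(H)x\|\le\zeta/4+2\delta$ and $\|z_j-H^jx\|\le4\epsilon$. So for $\epsilon$ small,
$$\big|\|z_0\|-1\big|\le\frac\zeta2,\qquad\|P_{I_{\delta_1}}z_0\|\le\frac\zeta2,\qquad\Big\|\sum_jp_jz_j\Big\|\le\frac\zeta2,\qquad\Delta(z_0,z_l)\ge\frac{3\eta}4.\tag{2.5}$$
Let $\mathcal Z$ consist of all tuples with coordinates in the above lattice, bounded by $K/\sqrt n$, that satisfy (2.5). This set is nonrandom and has at most $(2K/\epsilon+1)^{2(q+1)n}$ elements. By Lemma 2.3 it is enough to show that, w.h.p., no $z\in\mathcal Z$ has $\mathcal L(G,z)\le2u$.

Suppose there is such a $z$, and that $\|G\|\le3$. Let $B$ be the set of $i$ for which $\sqrt n|(Gz_j-z_{j+1})_i|>K$ for some $j$. From (2.2),
$$|B|\le4un/K^2\le bn,\qquad\|P_Bz_j\|^2\le4u,\qquad\|P_{B^c}(Gz_j-z_{j+1})\|^2\le4u.$$
Put $x'=P_{B^c}z_0$. Induction on $j$ gives $\|G_B^jx'-z_j\|\le C_q\epsilon$, where $C_q$ depends only on $q$, and in particular not on $K$. For $\epsilon$ small, (2.5) then shows that $x'$ satisfies (2.1) while $\Delta(x',G_B^lx')>\eta/2$. By Lemma 2.1 this has probability tending to zero. This proves Theorem 1.1. ∎

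## 3. Proof of Theorem 1.2

Write $r=k-\nu$ and $n'=n-k$. Conjugation by a permutation matrix preserves the law of $H$. Consequently, *given the eigenvalues, the rows of $W$ are exchangeable*.

We first apply Theorem 1.1 on the left of $A$. Let $\mathcal Y_n$ be the set of unit vectors $y$, supported on the first $r$ coordinates, with $\|W^*y\|\le n^{-1/4}$.

**Lemma 3.1.** *W.h.p. every $y\in\mathcal Y_n$ has at least $r/2$ nonzero coordinates. For each $\epsilon>0$ there is $b>0$ such that, w.h.p., $\|P_By\|^2\le\epsilon$ for all $y\in\mathcal Y_n$ and $|B|\le bn$.*

Proof: Reverse the order of the coordinates and replace $D$ by its complement. By (1.1), for each fixed $\delta$ the set $\mathcal Y_n$ is then w.h.p. contained in $\mathcal N_n(\delta)$. Hence
$$\sup_{y\in\mathcal Y_n}\Big|\frac1{\alpha n}\sum_{j\le\alpha n}\varphi(\sqrt{\alpha n}\,y_j)-\mathsf E\varphi(g)\Big|\to0$$
in probability. For the first statement take $\varphi\ge0$ with $\varphi(0)=1$ and $\mathsf E\varphi(g)\le1/4$.

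For the second take $\varphi(t)=\min(|t|^2,K)$, with $K$ so large that $\mathsf E\varphi(g)\ge1-\epsilon/3$. Then w.h.p. $\|P_{B^c}y\|^2\ge1-\epsilon/2-K|B|/(\alpha n)$ for all $y$ and $B$. ∎

**Lemma 3.2.** *W.h.p. $\Gamma=(AA^*)^{-1}$ exists. For fixed $s$ and $J=\{r-s+1,\dots,r\}$,*
$$\Gamma_{JJ}/n'\ \xrightarrow{\ \mathcal D\ }\ (Y_sY_s^*)^{-1}.$$

Proof: Let $a_1,\dots,a_n$ be the rows of $W$. Choose orthonormal vectors $c_1,\dots,c_{s+\nu}\in\mathbb F^k$ annihilated by $a_1,\dots,a_{r-s}$, as measurable functions of these rows. For each fixed $\delta$, w.h.p. every unit vector in the span of the $Wc_i$ lies in $\mathcal N_n(\delta)$.

Apply Theorem 1.1 to fixed linear combinations of the $Wc_i$, with $\varphi$ a sine or cosine of a multiple of the real part. By convergence of characteristic functions, the empirical distribution of the vectors
$$\sqrt{n'}\,(a_jc_1,\dots,a_jc_{s+\nu}),\qquad j>r-s,$$
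converges weakly, in probability, to the standard Gaussian law on $\mathbb F^{s+\nu}$.

Condition on the eigenvalues, on the first $r-s$ rows, and on the unordered collection of the remaining rows. The rows indexed by $J$ are then a sample without replacement from that collection. Thus $M=(a_jc_i)_{j\in J,\,i\le s+\nu}$ satisfies
$$\sqrt{n'}\,M\ \xrightarrow{\ \mathcal D\ }\ Y_s.\tag{3.1}$$

Full rank now follows by a counting argument familiar from [20]. Call a row of $A$ redundant if it lies in the span of the other rows of $A$. With $s=1$, row $r$ can be redundant only if $M=0$, and by (3.1) this has probability tending to zero. By exchangeability the expected fraction of redundant rows tends to zero. If $A$ has rank less than $r$, then $W^*y=0$ for some $y\in\mathcal Y_n$. By Lemma 3.1 this w.h.p. forces at least half the rows to be redundant. Markov's inequality shows that $A$ has full rank w.h.p.

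When $A$ has full rank, the $c_i$ span the whole null space of the first $r-s$ rows. The Schur complement formula then gives $\Gamma_{JJ}=(MM^*)^{-1}$, and (3.1) completes the proof. ∎

It remains to recover the large eigenvalues of $\Gamma$ from $\Gamma_{JJ}$. Let $y_a$ be the left singular vectors of $A$, and split
$$\Gamma=\Gamma'+\Gamma'',\qquad\Gamma'=\sum_{\sigma_a\le n^{-1/4}}\sigma_a^{-2}y_ay_a^*,\qquad\|\Gamma''\|\le n^{1/2}.$$
Put $\tau=\operatorname{tr}\Gamma'$. When $\tau>0$, write $\Gamma'_{ij}=(\tau/r)z_i^*z_j$ for vectors $z_1,\dots,z_r$ with $r^{-1}\sum\|z_i\|^2=1$.

The diagonal of $\Gamma'/\tau$ is a convex combination of the diagonals of matrices $y_ay_a^*$ with $y_a\in\mathcal Y_n$. So Lemma 3.1 gives, for each $\epsilon>0$, a number $b>0$ such that w.h.p.
$$\frac1r\sum_{i\in B}\|z_i\|^2\le\epsilon\quad\text{for all }|B|\le bn.\tag{3.2}$$

We claim that $\tau/(rn')$ is tight. The indices with $\|z_i\|^2\ge1/2$ carry at least half of $\sum\|z_i\|^2$. By (3.2) with $\epsilon=1/4$, there are more than $bn$ of them. Each of them has $\Gamma_{ii}\ge\tau/(2r)$. Exchangeability and Markov's inequality give
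$$\mathsf P(\tau>Krn')\le b^{-1}\mathsf P(\Gamma_{rr}\ge Kn'/2)+o(1).$$
The claim follows from Lemma 3.2 with $s=1$.

The nonzero eigenvalues of $\Gamma'/\tau$ and of $r\Gamma'_{JJ}/(s\tau)$ are, respectively, those of
$$\Omega=\frac1r\sum_{i\le r}z_iz_i^*\qquad\text{and}\qquad\Omega_J=\frac1s\sum_{i\in J}z_iz_i^*.$$
Given the unordered collection of rows of $A$, we may regard $J$ as a uniformly chosen subset of size $s$. The event (3.2) does not depend on the order. On it, the terms with $\|z_i\|^2>1/b$ contribute at most $\epsilon$ to $\operatorname{tr}\Omega$, and at most $\epsilon$ in conditional mean to $\operatorname{tr}\Omega_J$. The other terms are bounded by $1/b$. A second moment computation, conditional on the collection, yields
$$\mathsf E\|\Omega_J-\Omega\|_F\le2\epsilon+\frac1{b\sqrt s},\qquad\mathsf E|\operatorname{tr}\Omega_J-\operatorname{tr}\Omega|\le2\epsilon+\frac1{b\sqrt s}.\tag{3.3}$$

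For a nonnegative definite matrix $X$, let $\mathbf t(X)\in\mathbb R^{p+1}$ list its trace and its $p$ largest eigenvalues. The matrix $\Gamma''$ changes $\mathbf t(\Gamma/(rn'))$ and $\mathbf t(\Gamma_{JJ}/(sn'))$ by $O(n^{-1/2})$. From (3.3), Weyl's inequality and the tightness of $\tau/(rn')$, we get for every $\theta>0$
$$\lim_{s\to\infty}\limsup_{n\to\infty}\mathsf P\Big(\Big\|\mathbf t\Big(\frac\Gamma{rn'}\Big)-\mathbf t\Big(\frac{\Gamma_{JJ}}{sn'}\Big)\Big\|>\theta\Big)=0.\tag{3.4}$$

For fixed $s$, Lemma 3.2 shows that the second vector converges in distribution to $\mathbf t(s^{-1}(Y_sY_s^*)^{-1})$. By (3.4) these limit laws form a Cauchy sequence in the Prohorov metric, and $\mathbf t(\Gamma/(rn'))$ converges in distribution to their limit. That limit is $(Z,\xi_1^{-2},\dots,\xi_p^{-2})$, with $Z\ge\xi_1^{-2}>0$. Since $r/k\to1$, Theorem 1.2 is proven. ∎

## 4. Proof of Theorem 1.3

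Let $\Pi=P^H((0,\infty))$ and $\Pi^\perp=1-\Pi$, and let $k$ be the rank of $\Pi$. We use Theorem 1.2 with $D=(0,\infty)$ and $\nu=0$. Let $E_j$ be the span of the first $j$ coordinate vectors.

The first $j$ columns of $Q(t)$ span
$$V_j(t)=(\Pi+e^{-2t}\Pi^\perp)E_j,$$
and the other columns span $(e^{-2t}\Pi+\Pi^\perp)E_j^\perp$. If $P$ is the projection onto $V_j(t)$, then $b_j(t)$ is the norm of $(1-P)HP$.

**Lemma 4.1.** *There is $c>0$ such that w.h.p., for all real $\rho$,*
$$\|(H-\rho)y\|\ge c\|y\|\quad\text{for }y\in E_{\lfloor3n/4\rfloor},\tag{4.1}$$
$$\|(H-\rho)\Pi y\|\ge c\|y\|\quad\text{for }y\in E_{\lfloor n/3\rfloor}.\tag{4.2}$$
*The same holds with the coordinates reversed and $\Pi^\perp$ in place of $\Pi$.*

Proof: Let $D'$ be a finite union of intervals with $0<\mu(D')<1-a$, where $a>0$. A vector supported on the last $an$ coordinates vanishes at a fixed positive fraction of the indices $j>\mu(D')n$. Apply Theorem 1.1 to $D'$, with $\varphi\ge0$, $\varphi(0)=1$ and $\mathsf E\varphi(g)$ small. For some $\delta>0$, w.h.p. no such vector lies in $\mathcal N_n(\delta)$. By permutation symmetry, w.h.p.
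$$\|P^H(\mathbb R\setminus D')y\|\ge\delta\|y\|\quad\text{for all }y\in E_{\lfloor an\rfloor}.$$

Let $\rho_0$ run over a finite $1/20$-net of $[-4,4]$, and put $D_0=[-0.1,0.1]\cup[\rho_0-0.1,\rho_0+0.1]$. Then $0<\mu(D_0)<0.13$. For every $\rho$ there is a $\rho_0$ such that $[-3,3]\setminus D_0$ is at distance at least $1/20$ from $\rho$. Taking $D'=D_0$ and $a=3/4$ gives (4.1). Taking $D'=D_0\cup(-\infty,0]$ and $a=1/3$ gives (4.2). The last statement is proven in the same way. ∎

**Lemma 4.2.** *There is a constant $C$ such that w.h.p., for all $j$ and $t\ge0$, the inequality $\|(1-P)HP\|\le\epsilon$ implies $j=k$ and $\|P-\Pi\|\le C\sqrt\epsilon$.*

Proof: Assume $\|H\|\le3$ and the conclusions of Lemma 4.1, and let $n$ be large. For $v\in V=V_j(t)$ the vector $y=e^{-2t}\Pi v+\Pi^\perp v$ belongs to $E_j$. If $j\le3n/4$, then (4.1) gives, for every $\rho$,
$$\|\Pi^\perp v\|\le\|y\|\le c^{-1}\|(H-\rho)y\|\le c^{-1}\|(H-\rho)v\|.\tag{4.3}$$

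Let $v$ be a unit eigenvector of the compression of $H$ to $V$, with eigenvalue $\rho$. Then $\|(H-\rho)v\|\le\epsilon$. If $j\le n/3$, then (4.3) gives $\|\Pi v\|\ge1/2$, so that $\|y\|\ge e^{-2t}/2$. On the other hand $\|(H-\rho)\Pi y\|\le e^{-2t}\epsilon$. This contradicts (4.2). The same argument applied to $V^\perp$ excludes $j\ge2n/3$. Thus $n/3<j<2n/3$.

By (4.3), each eigenvalue of the compression satisfies $\rho=v^*Hv\ge-3\epsilon^2/c^2\ge-\sqrt\epsilon$. Write $V=V_0\oplus V_+$, where $V_0$ corresponds to the eigenvalues in $[-\sqrt\epsilon,\sqrt\epsilon]$ and $V_+$ to the larger ones.

A unit vector $v\in V_0$ has $\|Hv\|\le2\sqrt\epsilon$, so (4.3) gives $\|\Pi^\perp v\|\le2\sqrt\epsilon/c$. On $V_+$ we use the $\sin\Theta$ theorem [10], which bounds the norm of $\Pi^\perp$ by the residual divided by the spectral separation. The bound here is $\epsilon/\sqrt\epsilon$.

Hence $\|\Pi^\perp P\|\le C\sqrt\epsilon$. In the same way $\|\Pi(1-P)\|\le C\sqrt\epsilon$. So $\|P-\Pi\|\le C\sqrt\epsilon<1$, and the ranks of $P$ and $\Pi$ agree. ∎

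We turn to $j=k$. By Theorem 1.2 we may assume that $A$ is invertible. Write its left singular vectors, which form a basis of $E_k$, as
$$y_a=\sigma_ax_a+\sqrt{1-\sigma_a^2}\,w_a.$$
Here the $x_a$ are an orthonormal basis of the range of $\Pi$. The $w_a$ with $\sigma_a<1$ are orthonormal vectors in the range of $\Pi^\perp$. Then $V_k(t)$ is the graph, over the range of $\Pi$, of
$$L_t=e^{-2t}L,\qquad L=\sum_{\sigma_a<1}c_aw_ax_a^*,\qquad c_a=\sqrt{1-\sigma_a^2}\,/\sigma_a.$$
Using the standard orthonormal bases of a graph and its complement, we find that $b_k(t)$ is the norm of
$$e^{-2t}(1+L_tL_t^*)^{-1/2}(HL-LH)(1+L_t^*L_t)^{-1/2}.\tag{4.4}$$

Let $N$ be the norm of $HL-LH$, Frobenius or spectral as the case may be. By (4.4), $b_k(t)\le e^{-2t}N$ for all $t$. Conversely, suppose $b_j(t)\le\epsilon$. Lemma 4.2 gives $j=k$ and $\|L_t\|=O(\sqrt\epsilon)$, so (4.4) yields $b_k(t)\ge(1-O(\epsilon))e^{-2t}N$. We show next that $N$ is of order $n$, so these two bounds give, w.h.p.,
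$$T=\tfrac12\log(N/\epsilon)+O(\epsilon).\tag{4.5}$$

The terms of $L$ with $\sigma_a>n^{-1/4}$ change $N$ by $O(n^{3/4})$. For the remaining indices, let $\mathbf X$ and $\mathbf W$ have columns $x_a$ and $w_a$, and let $\mathbf C=\operatorname{diag}(c_a)$.

Every unit vector in the range of $\mathbf X$ lies in the range of $\Pi$, and its first $k$ coordinates have norm at most $n^{-1/4}$. Every unit vector in the range of $\mathbf W$ lies in the range of $\Pi^\perp$ and is within $2n^{-1/4}$ of $E_k$. Theorem 1.1 applies to both families, to the second with the coordinates reversed.

For $D=(0,\infty)$ we have $m_1=\kappa$ and $m_2=1$. For its complement, $m_1=-\kappa$ and $m_2=1$. Therefore, with errors tending to zero in spectral norm, in probability,
$$\mathbf X^*H\mathbf X=\kappa+o(1),\quad\mathbf W^*H\mathbf W=-\kappa+o(1),\quad\mathbf X^*H^2\mathbf X=1+o(1),\quad\mathbf W^*H^2\mathbf W=1+o(1).$$

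Put $\omega=\sqrt{1-\kappa^2}$, $\mathbf X'=(H-\kappa)\mathbf X/\omega$ and $\mathbf W'=(H+\kappa)\mathbf W/\omega$. The Gram matrices of $(\mathbf X,\mathbf X')$ and of $(\mathbf W,\mathbf W')$ are then $1+o(1)$, and
$$H\mathbf W\mathbf C\mathbf X^*-\mathbf W\mathbf C\mathbf X^*H=(\mathbf W,\mathbf W')\left[\begin{pmatrix}-2\kappa&-\omega\\ \omega&0\end{pmatrix}\otimes\mathbf C\right](\mathbf X,\mathbf X')^*.$$
The $2\times2$ matrix has singular values $1+\kappa$ and $1-\kappa$. Moreover $\|\mathbf C\|=(1+o(1))/\sigma_1$, $\|\mathbf C\|_F^2=\sum_a\sigma_a^{-2}+O(n^{3/2})$, and $k(n-k)/n^2\to1/4$. Theorem 1.2 now gives
$$\frac{\|HL-LH\|}n\ \xrightarrow{\ \mathcal D\ }\ \frac{1+\kappa}{2\xi_1},\qquad\frac{\|HL-LH\|_F^2}{n^2}\ \xrightarrow{\ \mathcal D\ }\ \frac{(1+\kappa^2)Z}2.$$
Substituting in (4.5) and using (1.2), we obtain (1.7) and (1.8). ∎
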